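\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\F_q}
\newcommand{\fr}{\F_r}
\newcommand{\fqq}{\F_{q^2}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\BCT}{\mathrm{BCT}}
\newcommand{\uc}{\underline{c}}
\newcommand{\fc}{f_{\underline{c}}}
\newcommand{\ol}{\overline}
\newcommand{\te}{\theta}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{On the boomerang uniformity of a class of quadrinomials without the permutation hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:}
Let $q=2^m$ and $Q=2^k$. We study the boomerang uniformity of $c_0x^{q(Q+1)}+c_1x^{qQ+1}+c_2x^{q+Q}+c_3x^{Q+1}$ over $\fqq$ for arbitrary coefficients. For $\gcd(m,k)=1$ and $m\ge4$ we prove a trichotomy with explicit conditions: a nonzero quadrinomial is linearly equivalent to a Gold function, or has boomerang uniformity exactly $12$, or has differential and boomerang uniformity at least $2^m$. Without the coprimality condition, we characterize the functions with $4$-uniform BCT in the extended affine classes of these quadrinomials, and we find the value that replaces $12$ when $m$ is large compared with $\gcd(m,k)$.}
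\end{quote}

\section{Introduction}

\subsection{Background}

The Boomerang Connectivity Table (BCT) of Cid et al.\ \cite{CHP} records how an S-box behaves in Wagner's boomerang attack \cite{Wag}. In the formulation of \cite{LQSL,MTX}, which applies to any map $F:\F_{2^n}\to\F_{2^n}$, its entries are
\[\BCT_F(a,b)=\#\{(x,y): F(x)+F(y)=F(x+a)+F(y+a)=b\}.\]
The largest entry with $ab\neq0$ is the boomerang uniformity $\beta(F)$ \cite{BC}. We write $\delta(F)$ for the differential uniformity. Both numbers are affine invariants, but adding an affine map to $F$ can change $\beta(F)$.

Li, Xiong and Zeng \cite{LXZ} considered the quadrinomials
\begin{equation}\label{f}
\fc(x)=c_0\ol x^{Q+1}+c_1\ol x^{Q}x+c_2\ol xx^{Q}+c_3x^{Q+1},\qquad \uc=(c_0,c_1,c_2,c_3)\in\fqq^4,
\end{equation}
where $q=2^m$, $Q=2^k$ and $\ol x=x^q$. For odd coprime $m,k$ they exhibited two sets $\Gamma_0,\Gamma_1$ of coefficients giving permutations, with $\beta(\fc)=4$ on $\Gamma_0$ and $\beta(\fc)\ge2^{m+1}$ on $\Gamma_1$.

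The permutations in this family are now fully understood. They were classified by Ding and Zieve \cite{DZ} and by G\"olo\u{g}lu \cite{G1}; see also Kim, Mesnager et al.\ \cite{KM1,KM2}. Each is linearly equivalent to a Gold function or to $(y^{Q+1},z^{Q+1})$ (see \cite{CX,LX}), and their $\fq$-linear perturbations are studied in \cite{LX}. G\"olo\u{g}lu \cite{G2} also showed that the APN members are equivalent to Gold functions or, for $m=3$, to the Kim function.

These results cover only a few equivalence classes. For most $\uc$ the function $\fc$ is neither bijective nor APN, and they do not decide whether $\beta(\fc)=4$. In this paper we remove the permutation hypothesis.

\subsection{Statement of the main results}

Let $m\ge3$, $n=2m$, let $k\geq 1$ be an integer not divisible by $m$, and let $\uc\ne\underline0$. Put
\[d=\gcd(m,k),\qquad r=2^d,\qquad \ell=m/d.\]
The trace from $\F_{2^i}$ to $\F_{2^j}$ is denoted by $\Tr_j^i$. Following \cite{LXZ}, let
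\[\te_1=\sum_{i=0}^3c_i\ol c_i,\quad \te_2=\ol c_0c_1+\ol c_2c_3,\quad \te_3=c_0\ol c_2+c_1\ol c_3,\quad \te_4=c_1\ol c_1+c_2\ol c_2.\]
When $\te_1\ne0$, put $t_i=\te_i/\te_1$ and
\[\Lambda=t_4+\Tr_m^n(t_2^Qt_3)+\sum_{j=0}^{k-1}(t_2\ol t_2)^{2^j}.\]
Define
\begin{align*}
\G&=\{\uc:\te_1\ne0,\ t_2^Q=\ol t_3,\ \Tr_1^m(t_2\ol t_2)=0\},\\
\Gamma_0&=\{\uc\in\G:\Tr_1^m(t_4)\equiv k \bmod 2\},\\
\Omega&=\{\uc:\te_1\ne0,\ \Lambda\notin\F_2\}\cup\{\uc:\te_1=0,\ \te_2^Q\te_3\notin\fq\}.
\end{align*}
For odd coprime $m,k$ this $\Gamma_0$ is the set of \cite{LXZ}. We shall see that $\G$ and $\Omega$ are disjoint, and that $\fc$ is linearly equivalent to a Gold function when $\uc\in\G$.

\begin{thm}\label{T1}
Suppose that $\gcd(m,k)=1$.
\begin{enumerate}
\item[(1)] If $\uc\in\Gamma_0$, then $\beta(\fc)=4$. If $\uc\in\G\setminus\Gamma_0$, then $\beta(\fc)=2$.
\item[(2)] If $\uc\in\Omega$, and $m\ge4$ or $\te_1=0$, then $\beta(\fc)=12$.
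\item[(3)] Let $\uc\in\Omega$, $m=3$ and $\te_1\neq0$. If $\Tr_1^3(t_4)+\Tr_1^6(t_2^Qt_3)\equiv k\bmod 2$, then $\beta(\fc)=8$. Otherwise $\beta(\fc)$ is $12$ or $2$ according as $\Tr_1^3(t_2\ol t_2)$ is $0$ or $1$.
\item[(4)] If $\uc\notin\G\cup\Omega$, then $\delta(\fc)\ge2^m$ and $\beta(\fc)\ge2^m$.
\end{enumerate}
\end{thm}

The second result has no condition on $d$ and covers whole extended affine classes.

\begin{thm}\label{T2}
Let $F=\fc+A$, where $A:\fqq\to\fqq$ is any $\F_2$-affine map.
\begin{enumerate}
\item[(1)] $\beta(F)=4$ if and only if $d=1$, $\uc\in\Gamma_0$ and $F$ is a permutation. In particular, $\beta(\fc)=4$ if and only if $d=1$ and $\uc\in\Gamma_0$.
\item[(2)] If $d=1$, $m\ge5$, $\uc\in\Omega$ and $\te_1\ne0$, then $\beta(F)=12$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
Suppose that $d\ge2$.
\begin{enumerate}
\item[(1)] If $\uc\in\G$, then $\beta(\fc)=r^2$ when $\fc$ is a permutation, and $\beta(\fc)=r(r-1)$ otherwise. If $\uc\notin\G\cup\Omega$, then $\beta(\fc)\ge2^m$.
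\item[(2)] If $\uc\in\Omega$ and $\ell\ge5$, then
\[\beta(\fc)=\begin{cases}r^2N,&\ell\text{ odd},\\ r^2(r-1)N,&\ell\text{ even},\end{cases}\]
for an integer $N$ with $\min(r+1,\ell-4)\le N\le r+1$. If $\ell\ge r+4$, then $N=r+1$.
\item[(3)] If in (2) $\ell$ is odd, $\te_1\ne0$ and $\Tr_1^m(t_2\ol t_2)=0$, then $N\le2\ell$.
\end{enumerate}
\end{thm}

\begin{remark}
The assertions about $\fc$ for $\uc\in\G$ are essentially known \cite{LXZ,KM1,DZ,MTX}, and so is the upper bound $12$ for differentially $4$-uniform quadratic functions \cite{BC}. Our contribution is the value of $\beta$ on $\Omega$ and the resulting converse in Theorem \ref{T2}. For $d=1$, Theorem \ref{T1} gives $\beta(\fc)$ whenever $\delta(\fc)<2^m$. In particular, among these functions the value $8$ occurs only over $\F_{64}$.
\end{remark}

\begin{remark}
Theorem \ref{T3}(3) applies to $\uc=(0,c_1,0,1)$ with $c_1\ol c_1\notin\F_2$. So the formula $N=r+1$ fails for odd $\ell$ with $5\le\ell\le r/2$, and the threshold $r+4$ is best possible up to a factor of about $2$. We do not determine $N$ in general when $d\ge2$ and $\ell<r+4$. Outside $\G\cup\Omega$ we prove only the lower bound $2^m$.
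\end{remark}

Section \ref{s2} lists four general facts. Section \ref{s3} attaches two linear maps to $\uc$ and uses them to interpret $\G$ and $\Omega$. Section \ref{s4} describes the kernels and images of the derivatives of $\fc$. In Section \ref{s5} we find how these images intersect and prove the theorems.

\section{Preliminaries}\label{s2}

Constant terms do not affect the BCT, so we always assume $A(0)=0$. For a quadratic $F$ with $F(0)=0$ put
\[H_a(x)=F(x+a)+F(x)+F(a),\qquad R_a=\ker H_a,\qquad I_a=\operatorname{im}H_a.\]
These are the same for $\fc$ and $\fc+A$. Note that $F$ is a permutation if and only if $F(a)\notin I_a$ for all $a\neq0$.

\begin{lem}[cf.\ \cite{MTX}]\label{bct}
For $ab\ne0$, the entry $\BCT_F(a,b)$ is the sum of $|R_z|$ over all $z\in R_a\setminus\{0\}$ such that $b\in F(z)+I_z$.
\end{lem}
\begin{proof}
With $z=x+y$, the defining system reads $H_a(z)=0$, $H_z(x)=F(z)+b$.
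\end{proof}

Let $\psi(x)=(-1)^{\Tr_1^m(x)}$, and fix $\omega\in\fqq$ with $\omega+\ol\omega=1$. Then $\Tr_1^m(\omega^2+\omega)=1$, and hence $\Tr_1^m(\omega^Q+\omega)\equiv k\bmod2$.

\begin{lem}[\cite{We,PS}]\label{weil}
Let $\lambda\in\fq\setminus\F_2$ and let $\chi$ be a character of $\fqq^*$. Then
\[\Big|\sum_w\chi\Big(\frac w{w+1}\Big)\psi\big(\lambda(w^2+w)\big)\Big|\le2\sqrt q,\]
whether $w$ runs over $\fq\setminus\F_2$ or over $\omega+\fq$.
\end{lem}
Indeed, $x\mapsto\psi(\lambda(x^2+x))$ is a nontrivial additive character of $\fq$. The lemma is Weil's bound for its sum against $\chi(x)\chi^{-1}(x+1)$ and against $\chi^{1-q}(x+\omega)$.

The next two facts are classical.

\begin{lem}\label{pairs}
Let $e,e'$ be $2\times2$ matrices over $\fq$ with no common eigenvector over the algebraic closure. Any pair over $\fq$ with the same values of $\tr e$, $\tr e'$, $\det e$, $\det e'$ and $\tr(ee')$ equals $(g^{-1}eg,g^{-1}e'g)$ for exactly one $g\in\mathrm{SL}_2(\fq)$.
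\end{lem}
\begin{proof}
By the Cayley--Hamilton identity and its polarization, $1,e,e',ee'$ span an algebra whose multiplication table depends only on the five values. By Burnside's theorem it is the full matrix algebra. Sending the first pair to the second therefore defines an automorphism, which is inner. Finally, $\mathrm{SL}_2(\fq)\to\mathrm{PGL}_2(\fq)$ is bijective since $q$ is even.
\end{proof}

\begin{lem}\label{cover}
If $h\le r+1$ linear hyperplanes cover a finite $\fr$-space $Z$, then $h=r+1$, and they are distinct and contain a common subspace of codimension $2$.
\end{lem}
\begin{proof}
The first has $|Z|/r$ points, and each other one adds at most $|Z|(r-1)/r^2$. So $h=r+1$, the hyperplanes are distinct, and any two of them meet inside the first.
\end{proof}

\section{Some identities}\label{s3}

Write $f=\fc$. Multiplying $f$ by an element of $\fq^*$, we assume from now on that $\te_1\in\{0,1\}$. We view $\fqq$ as a two-dimensional $\fq$-space with the alternating form $[x,y]=x\ol y+\ol xy$. Put
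\begin{align*}
B(x,y)&=c_0\ol x^Q\ol y+c_1\ol x^Qy+c_2x^Q\ol y+c_3x^Qy,\\
M(x)&=\te_1x\ol x+\te_2x^2+\ol\te_2\ol x^2,\\
M^*(x)&=\te_1(x\ol x)^Q+\ol\te_3x^{2Q}+\te_3\ol x^{2Q}.
\end{align*}
Then $f(x)=B(x,x)$, and $H_a(x)=B(a,x)+B(x,a)$ is alternating and $\fr$-bilinear. The map $y\mapsto uy+v\ol y$ has determinant $u\ol u+v\ol v$ and trace $u+\ol u$. Therefore
\begin{equation}\label{det}
[B(x,y),B(x',y)]=M(y)[x,x']^Q,\qquad [B(x,y),B(x,y')]=M^*(x)[y,y'].
\end{equation}
Define $\fq$-linear maps $e,e'$ of $\fqq$ by
\[e(x)=\te_1\omega x+\ol\te_2\ol x,\qquad e'(x)^Q=(\te_1\omega+\te_4)x^Q+\te_3\ol x^Q.\]
The form $M$ and a variant of $e$ appear in \cite{LXZ}, and $M,M^*$ correspond to the polynomials $U,V^Q$ of \cite[Section 3]{DZ}. Finally put
\[\Theta=\Tr_m^n(\te_2^Q\te_3),\qquad \Delta=\te_1(\omega^2+\omega)+\te_2\ol\te_2,\qquad \tau=\te_1(\omega^Q+\omega+\te_4)+\Theta.\]

\begin{lem}\label{ids}
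We have
\begin{enumerate}
\item[(1)] $B(e'x,y)=B(x,ey)$, $[x,ex]=M(x)$ and $[x,e'x]^Q=M^*(x)$;
\item[(2)] $\tr e=\tr e'=\te_1$, $\det e=(\det e')^Q=\Delta$ and $\tr(ee')^Q=\te_1+\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
The four coefficients of $B(e'x,y)+B(x,ey)$ are
\[\begin{array}{ll}
c_0\te_4+c_1\ol\te_2+c_2\te_3,&\quad c_0\te_2+c_1(\te_1+\te_4)+c_3\te_3,\\
c_0\ol\te_3+c_2(\te_1+\te_4)+c_3\ol\te_2,&\quad c_1\ol\te_3+c_2\te_2+c_3\te_4.
\end{array}\]
Expanding shows that they vanish for every $\uc$, and that
\begin{equation}\label{norm}
\te_2\ol\te_2+\te_3\ol\te_3=\te_4(\te_1+\te_4).
\end{equation}
These are the identities of \cite[Lemma 4]{LXZ}. The other claims follow from the definitions, \eqref{norm}, and the above formulas for determinant and trace.
\end{proof}

\begin{lem}\label{tri}
The functions $M,M^*$ have no common zero in $\fqq^*$ if and only if $\uc\in\G\cup\Omega$. Moreover:
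\begin{enumerate}
\item[(1)] if $\te_1=1$, then $M$ has no zero in $\fqq^*$ if and only if $\Tr_1^m(\te_2\ol\te_2)=0$;
\item[(2)] if $\uc\in\G$, then $M^*=M^Q$, $\fq[e]$ is a field, and $e'=e+s$ with $s\in\fq$, $s^Q=\omega^Q+\omega+\te_4$;
\item[(3)] if $\uc\in\Omega$, then $M^*\neq M^Q$, and $e,e'$ have no common eigenvector over the algebraic closure.
\end{enumerate}
\end{lem}
\begin{proof}
The nonzero zeros of $M$ are the eigenvectors of $e$. For $\te_1=1$ its characteristic polynomial is $X^2+X+\Delta$, which gives (1). Let $g=\te_2^Q+\ol\te_3$, so that
\[M(x)^Q+M^*(x)=\Tr_m^n(gx^{2Q}).\]

If $\te_1=0$, then $M^Q$ and $M^*$ are $\fq$-linear forms in $x^{2Q}$. They have a common nonzero zero exactly when $\Theta=[\te_2^Q,\ol\te_3]$ vanishes, that is, when $\uc\notin\Omega$.

Let $\te_1=1$. By \eqref{norm} we have $\Lambda^2+\Lambda=g\ol g+\Theta^2$. If $g=0$, then $\Theta=0$, $\Lambda\in\F_2$, $M^*=M^Q$ and $e'=e+s$. By (1), there is then no common zero exactly when $\uc\in\G$, and (2) follows. If $g\ne0$, the zeros of $M^Q+M^*$ are the $\fq$-multiples of the element $x$ with $x^{2Q}=\ol g$. For this element $M(x)^{2Q}=g\ol g+\Theta^2$, which is nonzero exactly when $\uc\in\Omega$.

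Finally, $g\ne0$ for all $\uc\in\Omega$. Since $e+e'$ has trace $0$, the form $[x,(e+e')x]$ is then the square of a nonzero linear form over $\fq$. A common eigenvector is a zero of this form, so it can be taken in $\fqq$. This has been excluded.
\end{proof}

\section{The equation $f(x+a)+f(x)=b$}\label{s4}

\subsection{The kernels $R_a$}

\begin{lem}\label{ker}
\begin{enumerate}
\item[(1)] If $\uc\notin\G\cup\Omega$, then $\delta(f)\ge q$, and $\beta(f+A)\ge q$ for every $A$.
\item[(2)] If $\uc\in\G\cup\Omega$ and $a\ne0$, then $f(a)\ne0$, and either $R_a=\fr a$ or $R_a=\fr a+\fr z$ with $[a,z]\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{det}, $M(a)=M^*(a)=0$ means that both $B(a,\cdot)$ and $B(\cdot,a)$ are singular.

(1) Take such an $a\neq0$. If $f(a)=0$, then $\fq a\subseteq R_a$. Otherwise both maps have image $\fq f(a)$, so $|I_a|\le q$. In either case $|R_a|\ge q$. If $H_a\ne0$, Lemma \ref{bct} gives $\beta(F)\ge q$ for $F=f+A$.

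Suppose $H_a=0$. Some $H_z$ is nonzero. Indeed, otherwise $B$ is symmetric, so $t^QB(x,y)=B(y,tx)=tB(x,y)$ for all $t\in\fq$, which forces $\uc=\underline0$. Hence $H_z\neq0$ for at least half of all $z$, and
\[\sum_{b\ne0}\BCT_F(a,b)=\#\{(x,z):H_z(x)\ne F(z)\}\ge q^4/4.\]
Thus $\beta(F)\ge q^2/4\ge q$.

(2) One of the two maps is invertible. So $f(a)\neq0$, and $R_a$ is the fixed set of a semilinear map whose field automorphism has fixed field $\fr$. Fixed vectors of such a map that are independent over $\fr$ are independent over $\fq$.
\end{proof}

The first step of the next proof adapts a counting argument of Nyberg \cite{Ny}.

\begin{lem}\label{small}
Suppose that $R_a=\fr a$ for all $a\ne0$. Then $F=f+A$ is not a permutation, $\beta(F)\ne4$, and $\beta(f)=r(r-1)$.
\end{lem}
\begin{proof}
Each $a\ne0$ lies in the radical of the alternating form $(x,y)\mapsto\Tr_d^n(wH_x(y))$ for exactly $r-1$ values $w\ne0$. A nonzero radical has even dimension over $\fr$, so it has at least $r^2-1$ nonzero elements. Hence the radical is zero for some $w\neq0$. Then $\Tr_1^n(wF)$ is bent and so unbalanced, and $F$ is not a permutation.

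Choose $a\ne0$ with $F(a)\in I_a$. The map $F$ is additive on $\fr a$, and $I_{ta}=I_a$ for $t\in\fr^*$. If $r=2$, Lemma \ref{bct} gives $\beta(F)=2$. If $r>2$, then $F(ta)+I_a=F((t+1)a)+I_a$ for $t\in\fr\setminus\F_2$, so $\beta(F)\ge2r$. For $F=f$, all the cosets $f(ta)+I_a=t^2f(a)+I_a$ equal $I_a$. So the upper bound $r(r-1)$ from Lemma \ref{bct} is attained.
\end{proof}

\subsection{Kernels of dimension two}

In the rest of this section $\uc\in\Omega$. A \emph{frame} is a pair $(a,z)$ with $[a,z]=1$ and $B(a,z)=B(z,a)$. Its span $U=\fr a+\fr z$ is called a \emph{plane}. The restriction of $B$ to a plane is symmetric and $\fr$-bilinear, and each plane contains $r^3-r$ frames.

For $t\in\fq^*$ we have $R_{ta}=tR_a$ and $\BCT_f(ta,t^{Q+1}b)=\BCT_f(a,b)$. Every two-dimensional $R_a$ becomes a plane after such a scaling. So in computing $\beta(f)$ we may assume that $R_a$ is either $\fr a$ or a plane.

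\begin{lem}\label{image}
Let $(u,u')$ be a frame of the plane $U$. Then $R_u=U$ and $M(u)\neq0$. Put
\[X_u(b)=\Tr_d^m\Big(\frac{[b,B(u,u')]}{M(u)}\Big),\qquad Y_u(b)=\Tr_d^m\Big(\frac{[b,f(u)]}{M(u)}\Big).\]
Then $I_u=\ker X_u\cap\ker Y_u$. Moreover, $b\in f(u)+I_u$ if and only if $X_u(b)=\ell\bmod 2$ and $Y_u(b)=0$.
\end{lem}
\begin{proof}
Lemma \ref{ker} gives $R_u=U$. By \eqref{det}, $M(u)=[f(u),B(u,u')]=M^*(u)$, which is nonzero by Lemma \ref{tri}. The two fractions above are the coordinates of $b$ in the basis $f(u),B(u,u')$. For $\xi,\eta\in\fq$ we have
\[H_u(\xi u+\eta u')=(\xi^Q+\xi)f(u)+(\eta^Q+\eta)B(u,u'),\]
and $\xi^Q+\xi$ ranges over $\ker\Tr_d^m$.
\end{proof}

\begin{lem}\label{frames}
The frames correspond bijectively to the solutions $(s,x,y)\in\fq^3$ of
\begin{equation}\label{sys}
s^2+\te_1s+xy=\Delta,\qquad \te_1(s^Q+s)+xy^Q+x^Qy=\tau,
\end{equation}
in such a way that $x=M(a)$ and $y=M(z)$. For a frame $(a,z)$ and $\xi,\eta\in\fq$,
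\begin{equation}\label{MM}
M(\xi a+\eta z)=x\xi^2+\te_1\xi\eta+y\eta^2,\qquad M^*(\xi a+\eta z)=M(\xi^Qa+\eta^Qz).
\end{equation}
\end{lem}
\begin{proof}
Let $[a,z]=1$. In this basis let $E,E'$ be the matrices of $e,e'$, and let $\mathbf B$ be the Gram matrix of $B$. Let $G$ be obtained by raising the entries of $E'$ to the power $Q$. By Lemma \ref{ids},
\[G^{T}\mathbf B=\mathbf BE,\qquad E=\begin{pmatrix}s&y\\x&s+\te_1\end{pmatrix}\quad\text{with } x=M(a),\ y=M(z),\]
and the first formula of \eqref{MM} holds. We claim that $(a,z)$ is a frame if and only if $G=E$.

Suppose $G=E$. The diagonal entries of $E^T\mathbf B=\mathbf BE$ give $xH_a(z)=yH_a(z)=0$. If $x=y=0$, then $\te_1=1$ because $e$ is not scalar, and the other two entries give $B(a,z)=B(z,a)=0$. In all cases $H_a(z)=0$.

Conversely, let $(a,z)$ be a frame. Then $B(\xi a+\eta z,u)=B(u,\xi^Qa+\eta^Qz)$ for $u=a,z$, so \eqref{det} gives the second formula of \eqref{MM}. This says that $\det(v,Gv)=\det(v,Ev)$ for all $v\in\fq^2$. Hence $G+E$ is a scalar $\kappa$. The top left entry of $G^T\mathbf B=\mathbf BE$ gives $\kappa f(a)=0$, so $\kappa=0$.

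By Lemmas \ref{pairs} and \ref{tri}, the bases with $[a,z]=1$ correspond bijectively to the pairs $(E,E')$ having the five invariants of Lemma \ref{ids}(2). When $G=E$, these five conditions reduce to \eqref{sys}.
\end{proof}

\subsection{Existence of planes}

Let $P$ be the number of frames. When $\te_1=1$, call a plane \emph{special} if $M$ takes the value $1$ on it. For $d=1$ and $m\ge4$, the existence of a plane also follows from \cite{G2}. We need a count because special planes have to be avoided.

Let $C_1,C_2$ be the subgroups of $\fqq^*$ of orders $(q-1)/(r-1)$ and $(q-(-1)^\ell)/(r+1)$. For $\te_1=1$ put
\[\varepsilon=\psi(\Delta)=-\psi(\te_2\ol\te_2),\qquad W_j=\frac12\sum_{\zeta\in C_j\setminus\{1\}}\psi\Big(\frac{\Lambda}{\zeta+\zeta^{-1}}\Big).\]

\begin{lem}\label{count}
\begin{enumerate}
\item[(1)] If $\te_1=0$ and $\ell\ge3$, then $P>0$.
\item[(2)] If $\te_1=1$, there is one special plane when $\Tr_d^m(\tau)=0$, and none otherwise.
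\item[(3)] Let $\te_1=1$, and put $r_0=r$ for odd $\ell$ and $r_0=1$ for even $\ell$. Then
\begin{gather}
P=q-r_0+(r^2-1)\big(\varepsilon W_1+\varepsilon^{1+k/d}W_2\big),\label{P}\\
P\ge q-3r-2(r^2-r-1)\sqrt q>q-2r^2\sqrt q.\label{Plow}
\end{gather}
\end{enumerate}
\end{lem}
\begin{proof}
(1) The quadratic form $\Tr_d^m(\tau v^{Q+1})$ in $\ell\ge3$ variables over $\fr$ has a zero $v\ne0$. With $x=1/v$, the second equation of \eqref{sys} becomes $(vy)^Q+vy=\tau v^{Q+1}$ and is solvable. The first then determines $s$.

(2) A special plane has $r$ frames $(a,z)$ for each of its elements $a$ with $M(a)=1$. For $x=1$, eliminating $y$ from \eqref{sys} gives $(s^Q+s)^2=\tau+\Delta^Q+\Delta$. This has $r$ solutions if $\Tr_d^m(\tau)=0$, and none otherwise.

(3) Detect the two equations of \eqref{sys} by the characters $\psi(\nu^2\,\cdot)$ and $\psi(\mu^Q\,\cdot)$ respectively, with $\mu,\nu\in\fq$. The sum over $s$ forces $\nu^2+\nu=\mu^Q+\mu$, that is, $\nu=i+\sum_{j<k}\mu^{2^j}$ with $i\in\{0,1\}$. After replacing $y$ by $y^Q$, the sum over $x$ forces
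\begin{equation}\label{rec}
\mu^Qy^{Q^2}+\nu^2y^Q+\mu y=0.
\end{equation}
Let $\kappa_i(\mu)$ be the number of its solutions $y\in\fq$. Since
\begin{equation}\label{tau}
\tau=\Lambda+\sum_{j=0}^{k-1}\Delta^{2^j},
\end{equation}
we have $\psi(\mu^Q\tau+\nu^2\Delta)=\psi(\mu^Q\Lambda)\varepsilon^i$. Hence
\[P=\sum_{\mu\in\fq}\psi(\mu^Q\Lambda)\big(\kappa_0(\mu)+\varepsilon\kappa_1(\mu)\big).\]
The term $\mu=0$ equals $q+\varepsilon$.

For $\mu\ne0$, write $\mu=w^2+w$ with $w\in\fqq$, and put $\zeta=w/(w+1)$. Then $\nu=w^Q+w+i$ and $\mu=1/(\zeta+\zeta^{-1})$. Set $p=\mu y^Q+w^2y$ and $p'=p+y$. Since $p/\zeta=(w+1)^2y^Q+\mu y$ and $\zeta p'=w^2y^Q+\mu y$, equation \eqref{rec} is equivalent to
\begin{equation}\label{diag}
(p^Q,p'^Q)=\begin{cases}(p/\zeta,\ \zeta p'),&i=1,\\(\zeta p',\ p/\zeta),&i=0.\end{cases}
\end{equation}
Here $p,p'\in\fq$ if $w\in\fq$, and $p'=\ol p$ otherwise. Conversely, for any such solution of \eqref{diag}, the element $y=p+p'\in\fq$ satisfies $y^Q=p/\zeta+\zeta p'$, and hence $\mu y^Q+w^2y=p$. So $\kappa_i(\mu)$ counts these solutions.

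Case 1: $w\in\fq$ and $i=1$. Then $\kappa_1=r^2$ if $\zeta\in C_1$, and $\kappa_1=1$ otherwise.

Case 2: $w\in\fq$ and $i=0$. The system reduces to $p^{Q^2}=\zeta^{Q-1}p$. If $\ell$ is odd, then $\gcd(Q^2-1,q-1)=r-1$, so $\kappa_0=r$. If $\ell$ is even, this gcd is $r^2-1$, and $Q\equiv r\bmod (r^2-1)$. So $\kappa_0=r^2$ if $\zeta\in C_2$, and $\kappa_0=1$ otherwise.

Case 3: $w\notin\fq$. Then $\zeta^{q+1}=1$. The system reduces to $p^{2^j}=p/\zeta$ in $\fqq$, where $j=k+(1-i)m$. If $\gcd(j,n)=d$, then $\kappa_i=r$. Otherwise $\gcd(j,n)=2d$, which happens exactly when $\ell$ is odd and $i\equiv1+k/d\bmod2$. In that case $\kappa_i=r^2$ if $\zeta\in C_2$, and $\kappa_i=1$ otherwise.

All these conditions are invariant under $\mu\mapsto\mu^Q$. As $\Lambda\notin\F_2$, the sum of $\psi(\mu\Lambda)$ is $-1$ over the nonzero $\mu$ of absolute trace $0$, and $0$ over the $\mu$ of absolute trace $1$. Adding up the cases gives \eqref{P}.

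The group $C_1$ has index $r-1$ in $\fq^*$, and $C_2$ has index $r+1$ in the group of order $q-(-1)^\ell$. Expand their indicator functions in characters. The sum for the trivial character is $-2$ or $0$, so Lemma \ref{weil} gives
\[(r-1)|W_1|\le1+(r-2)\sqrt q,\qquad (r+1)|W_2|\le1+r\sqrt q.\]
This proves \eqref{Plow}.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}}\label{s5}

Let $F=f+A$. Since $q\geq8$, Lemma \ref{ker}(1) proves all assertions for $\uc\notin\G\cup\Omega$.

\subsection{The case $\uc\in\G$}

By Lemmas \ref{ids}(2) and \ref{tri}(2), the field $\fq[e]\cong\fqq$ has an automorphism $\varphi$ that acts on $\fq$ as $t\mapsto t^Q$ and sends $e'$ to $e$. Then $B(\alpha x,y)=B(x,\varphi(\alpha)y)$ for all $\alpha\in\fq[e]$. For a fixed $v\ne0$ we get $f(\alpha v)=B(v,\alpha\varphi(\alpha)v)$, and $B(v,\cdot)$ is bijective. So up to $\fq$-linear equivalence, $f$ is the Gold function $x\varphi(x)$. For this function $R_a$ is $a$ times the fixed field of $\varphi$, and that field is $\fr$ or $\F_{r^2}$.

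If it is $\fr$, Lemma \ref{small} applies. If it is $\F_{r^2}$, then $\ell$ is odd, and $I_a=f(a)\ker\Tr_{2d}^n$ does not contain $f(a)$. So $f$ is a permutation. We now argue as in \cite{MTX}. The map $F$ is additive on $R_a$, and $I_z=I_a$ for all nonzero $z\in R_a$. So the cosets $F(z)+I_z$ for these $z$ are pairwise distinct if and only if none of them is $I_a$. By Lemma \ref{bct}, $\beta(F)=r^2$ if $F$ is a permutation, and $\beta(F)\ge2r^2$ otherwise.

For $d=1$, the fixed field is $\F_4$ if and only if $\varphi$ fixes an element $e'+y$ with $y\in\fq$, since these are the elements of relative trace $1$. As $\varphi(e'+y)=e'+s+y^Q$, this means $\Tr_1^m(s)=0$, that is, $\uc\in\Gamma_0$. This proves all assertions for $\uc\in\G$.

\subsection{The case $\uc\in\Omega$, $d=1$}

If there is no plane, then $\beta(F)=2$. In any case $\beta(F)\le12$ by Lemmas \ref{bct} and \ref{ker}.

\begin{lem}\label{local}
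Let $U$ be a plane, let $0\ne a\in U$, and put $\beta_U(F)=\max_{b\ne0}\BCT_F(a,b)$.
\begin{enumerate}
\item[(1)] $\beta_U(F)\in\{8,12\}$.
\item[(2)] If $\te_1=1$, $U$ is not special and $m\ge4$, then $\beta_U(F)=12$.
\item[(3)] $\beta_U(f)=8$ if and only if $m$ is odd, $\te_1=1$ and $U$ is special.
\end{enumerate}
\end{lem}
\begin{proof}
Write $U=\{0,u_1,u_2,u_3\}$ and $M_i=M(u_i)\neq0$. Below, $\{i,j,l\}=\{1,2,3\}$. Put $B_l=B(u_i,u_j)$. By \eqref{det} we have $[B_j,B_l]=M_i$, so $M_1B_1+M_2B_2+M_3B_3=0$. Therefore
\[b\mapsto(s_1,s_2,s_3),\qquad s_l=\frac{[b,B_l]}{M_iM_j},\]
is a linear bijection from $\fqq$ onto the triples in $\fq^3$ with sum $0$. By Lemma \ref{image}, $b\in f(u_i)+I_{u_i}$ if and only if
\begin{equation}\label{Ci}
\Tr_1^m(M_js_l)=\Tr_1^m(M_ls_j)=m\bmod 2.
\end{equation}
The coset $F(u_i)+I_{u_i}$ is defined by the same two linear forms, possibly with other right-hand sides. The entry $\BCT_F(a,b)$ is $4$ times the number of these three cosets that contain $b$.

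Let $V_i$ be the span of the two forms in \eqref{Ci}. Since $s_1+s_2+s_3=0$, the space $V_1+V_2+V_3$ is spanned by the forms $\Tr_1^m(M_is_1)$ and $\Tr_1^m(M_is_2)$, $i=1,2,3$. So its dimension is twice the $\F_2$-rank of $M_1,M_2,M_3$.

By \eqref{MM}, $M_1+M_2+M_3=\te_1$. The rank is not $1$: otherwise all $M_i$ equal $1$, and \eqref{MM} gives $M^*=M^Q$, contrary to Lemma \ref{tri}(3). Thus there are three cases.

Case 1: $\te_1=1$ and $U$ is not special. The rank is $3$, so the six forms are independent. Two of the cosets share $q^2/16$ points, and all three share $q^2/64$ points. This gives (2), and (1) in this case.

Case 2: $\te_1=1$ and $U$ is special, say $M_3=1$. Then $M_1=M_2$, the rank is $2$, and $\phi=\Tr_1^m(M_1s_3)$ lies in every $V_i$.

Case 3: $\te_1=0$. The $M_i$ are distinct and of rank $2$. The form $\phi=\Tr_1^m(M_js_l+M_ls_j)$ does not depend on $i$, so it lies in every $V_i$.

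In Cases 2 and 3 the spaces $V_i$ are distinct, because their sum has dimension $4$. The form $\phi$ is constant on each of the three cosets, so it has the same value on two of them. These two share $q^2/8$ points. This completes (1).

For (3), first let $m$ be even. Then \eqref{Ci} gives six homogeneous equations in $2m\ge8$ binary unknowns, so $\beta_U(f)=12$. Now let $m$ be odd. All six equations hold if and only if
\[\big(\Tr_1^m(M_is_1)\big)_{i}=(0,1,1)\quad\text{and}\quad\big(\Tr_1^m(M_is_2)\big)_{i}=(1,0,1).\]
This is impossible in Case 2. It is solvable in Cases 1 and 3, where the only possible relation among the $M_i$ is $M_1+M_2+M_3=0$. Any solution has $b\ne0$.
\end{proof}

Lemma \ref{local}(1) shows that $\beta(F)\ne4$. If $\te_1=0$, a plane exists by Lemma \ref{count}(1), so $\beta(f)=12$.

Let $\te_1=1$. There are $P/6$ planes, at most one of them is special, and $P\ge q-6-2\sqrt q$. For $m=4$ we get $P>0$, so $\beta(f)=12$. For $m\ge5$ we get $P>6$, so some plane is not special, and $\beta(F)=12$ for every $A$.

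For $m=3$ we have $C_1=\F_8^*$ and $C_2=\F_4^*$, so $W_1=-1$ and $W_2=\psi(\Lambda)$. By \eqref{P} and \eqref{tau},
\[P=6+3\varepsilon(\psi(\tau)-1),\qquad\text{where}\quad \Tr_1^3(\tau)\equiv k+\Tr_1^3(\te_4)+\Tr_1^6(\te_2^Q\te_3).\]
If $\psi(\tau)=1$, there is exactly one plane and it is special, so $\beta(f)=8$. Otherwise no plane is special and $P=6-6\varepsilon$. Then $\beta(f)=12$ if $\varepsilon=-1$, and $\beta(f)=2$ if $\varepsilon=1$. This proves Theorem \ref{T1}, and Theorem \ref{T2} for $d=1$.

\subsection{The case $\uc\in\Omega$, $d\ge2$}

If a plane exists, then $\beta(F)\ge r^2>4$. If not, Lemma \ref{small} gives $\beta(F)\ne4$. This completes the proof of Theorem \ref{T2}.

Now let $\ell\ge5$. Since $r\ge4$, planes exist by Lemma \ref{count}. Rows of $\BCT_f$ with $R_a=\fr a$ have entries at most $r(r-1)$ and can be ignored. For $t\in\fr^*$, replacing a frame $(u,u')$ by $(tu,u'/t)$ fixes $Y_u$ and divides $X_u$ by $t^2$. Hence for nonzero $a$ in a plane $U$ and $b\neq0$, Lemmas \ref{bct} and \ref{image} give
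\[\BCT_f(a,b)=\begin{cases}r^2\cdot\#\{\fr u\subset U:Y_u(b)=0\ne X_u(b)\},&\ell\text{ odd},\\
r^2(r-1)\cdot\#\{\fr u\subset U:Y_u(b)=X_u(b)=0\},&\ell\text{ even},\end{cases}\]
where $\fr u$ runs over the $r+1$ lines of $U$. So $\beta(f)$ has the stated form, and $N$ is the largest number of lines counted, over all $U$ and all $b\ne0$. In particular $1\le N\le r+1$. We turn to the lower bound.

\medskip
Case 1: $\ell$ is even. Any $\ell-1$ lines impose fewer than $2\ell$ homogeneous $\fr$-linear conditions on $b$. So $N\ge\min(r+1,\ell-1)$.

\medskip
For odd $\ell$ we use the following identities for a frame $(a,z)$, which come from comparing coefficients in \eqref{det} and \eqref{MM}:
\begin{equation}\label{br}
[f(a),B(a,z)]=x,\qquad [f(a),f(z)]=\te_1,\qquad [B(a,z),f(z)]=y.
\end{equation}

Case 2: $\ell$ is odd and $\te_1=0$. Then $f(U)\subset\fq f(a)$. For $b=pf(a)$ with $p\in\fq$ we get $Y_u(b)=0$ and $X_u(b)=\Tr_d^m(px/M(u))$, a nonzero linear form in $p$. Since $M$ has no zero on $U\setminus\{0\}$, the element $\vartheta=y/x$ is not in $\fr$. As $\ell$ is odd, its degree over $\fr$ is at least $3$. So $1$, $1/\vartheta$, $1/(1+\vartheta)$ are independent over $\fr$, and hence so are $X_a,X_z,X_{a+z}$ as forms in $p$. By Lemma \ref{cover}, some $p$ lies outside all $r+1$ kernels. Thus $N=r+1$.

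\medskip
Case 3: $\ell$ is odd and $\te_1=1$. Put $h=\min(r+1,\ell-4)$ and suppose that $N<h$. Then $\ell\ge7$. We show that there would be too few frames.

Fix $h$ matrices in $\mathrm{SL}_2(\fr)$ whose first rows are pairwise non-proportional. Applied to any frame $(a,z)$, they give frames $(u_j,u_j')$, $1\le j\le h$. Write $X_j,Y_j$ for the associated forms. Since $N<h$, the kernels of the $X_j$ cover $Z=\bigcap_j\ker Y_j$. Either some $X_j$ vanishes on $Z$, or Lemma \ref{cover} applies. So every frame satisfies a relation
\begin{equation}\label{rel}
\sum_{j=1}^h(\gamma_jX_j+\gamma_j'Y_j)=0,\qquad\gamma_j,\gamma'_j\in\fr,
\end{equation}
of one of two kinds: either $(\gamma_j)$ is a standard basis vector, or $h=r+1$ and $(\gamma_j)=(1,\gamma_2,\gamma_3,0,\dots,0)$ with $\gamma_2\gamma_3\ne0$. The number of such coefficient vectors is $hr^h$ if $h\le r$, and $(r^2-r+2)r^h$ if $h=r+1$.

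We claim that a fixed relation \eqref{rel} holds for at most $(h-1)^2+1$ frames of non-special planes. With $v_j=\gamma_ju_j'+\gamma_j'u_j$, the relation says that
\begin{equation}\label{rel2}
\sum_jB(u_j,v_j)/M(u_j)=0.
\end{equation}
Let $\rho\ne\rho'$ be the roots of $xT^2+T+y$. To $u=\xi a+\eta z\in U$ attach the polynomial $u(T)=\xi+\eta T$. By \eqref{MM}, $M(u)=x\,u(\rho)u(\rho')$, so $\rho,\rho'\notin\fr$. By \eqref{br}, $f(a),f(z)$ is a basis and $B(a,z)=yf(a)+xf(z)$. The $\fq$-linear map with $f(a)\mapsto1$ and $f(z)\mapsto\rho^2$ therefore sends $B(u,v)$ to $u(\rho)v(\rho)$ for all $u,v\in U$. Applying this map and its analogue for $\rho'$ to \eqref{rel2}, we obtain
\[\Phi(\rho,\rho')=\Phi(\rho',\rho)=0,\qquad\text{where}\quad\Phi(S,T)=\sum_jv_j(S)\prod_{i\ne j}u_i(T).\]
The polynomial $\Phi\in\fr[S,T]$ does not depend on the frame and has bidegree at most $(1,h-1)$. It is nonzero, because the $h$ products are linearly independent and some $v_j\ne0$.

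Suppose that an absolutely irreducible common factor $\Psi$ of $\Phi(S,T)$ and $\Phi(T,S)$ vanishes at $(\rho,\rho')$. Up to scalars, $\Phi(S,T)$ has at most one irreducible factor involving $S$, and $\Phi(T,S)$ has at most one involving $T$. So $\Psi$ may be taken over $\fr$. As $\rho,\rho'\notin\fr$, it involves both variables, and the same uniqueness shows that it is symmetric:
\[\Psi=\kappa_0+\kappa_1(S+T)+\kappa_2ST.\]
Then $\kappa_0x+\kappa_2y=\kappa_1$. So $u=\sqrt{\kappa_0}\,a+\sqrt{\kappa_2}\,z$ is nonzero and $M(u)\in\fr^*$. Rescaling $u$ shows that the plane is special.

For a non-special plane, $(\rho,\rho')$ and $(\rho',\rho)$ therefore remain common zeros after the two polynomials are divided by their greatest common divisor. By B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$ there are at most $(h-1)^2+1$ such zeros. Each pair $(x,y)$ accounts for two of them, and by Lemma \ref{frames} for at most two frames. This proves the claim.

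The special plane, if there is one, has fewer than $r^3$ frames. Also $r^h\le q/r^4$. If $h\le r$, we conclude that
\[P<r^3+r^{h+3}\le q/2\le q-2r^2\sqrt q.\]
If $h=r+1$, then $\ell\ge9$, so $\sqrt q\ge8r^3$. For $r\ge4$ we have $(r^2+1)(r^2-r+2)\le r^4-r^3/4-2$, whence
\[P<r^3+q-\frac q{4r}-\frac{2q}{r^4}<q-2r^2\sqrt q.\]
Both inequalities contradict \eqref{Plow}. Hence $N\ge h$.

\medskip
Since $r$ is even, an odd $\ell\ge r+4$ satisfies $\ell-4\ge r+1$. So the three cases prove Theorem \ref{T3}(2).

It remains to prove Theorem \ref{T3}(3). Fix a frame and $b\neq0$, and let $K=\fr(x,y)$ have degree $\ell_0\le\ell$ over $\fr$. Let $p,p'$ be the traces from $\fq$ to $K$ of $[b,f(a)]$ and $[b,f(z)]$. For $u,v\in U$ with $u\neq0$, the vector $B(u,v)/M(u)$ has coordinates in $K$ with respect to $f(a),f(z)$. So if $p=p'=0$, every $X_u(b)$ vanishes and no line is counted. Otherwise, for $u=\xi a+\eta z$,
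\[Y_u(b)=\sum_{i=0}^{\ell_0-1}\frac{p^{r^i}\xi^2+p'^{\,r^i}\eta^2}{x^{r^i}\xi^2+\xi\eta+y^{r^i}\eta^2}.\]
The denominators are pairwise non-proportional, and they are irreducible over $\fq$ by Lemma \ref{tri}(1). None divides its numerator, which is a nonzero square. Over the common denominator, the numerator is thus a nonzero binary form of degree $2\ell_0$. It vanishes on at most $2\ell$ lines, so $N\le2\ell$. This completes the proof of Theorem \ref{T3}.

\end{document}
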